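\documentclass[oneside,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ch}{\mathrm{Ch}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Constant Berry curvature and finite hopping range]{Non-existence of finite-range Chern bands with constant Berry curvature}
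\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in a periodic tight-binding model of finite hopping range, with any number of orbitals in any positions, the Berry curvature of a band cannot be a nonzero constant, even on an open subset of the Brillouin zone. For a fixed number of orbitals and a fixed relative gap, the variance of the curvature of a Chern band and its violation of the trace condition are both at least $\exp(-KR^2)$ at range $R$. The exponent two is optimal. In fact, hoppings of Gaussian decay can produce exactly flat bands with exactly constant curvature and any Chern number.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The topological theory of energy bands goes back to Thouless, Kohmoto, Nightingale and den Nijs, who expressed the Hall conductance as an integer attached to the Bloch functions \cite{TKNN82}. Haldane then showed that this integer, the Chern number, can be nonzero in a lattice model without net magnetic flux \cite{Hal88}. Such \emph{Chern bands} serve as lattice substitutes for the lowest Landau level. Three properties of that level are commonly used to judge the substitution: its energy is constant, its Berry curvature is constant \cite{PRS12}, and its quantum metric satisfies the trace condition \cite{Roy14}. A band with the last property is called \emph{ideal}.

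One may ask which of these properties can hold exactly when the hoppings have finite range. Chen, Mazaheri, Seidel and Tang ruled out the first \cite{CMST14}, and Zhao, Ge, Ryu and Yu recently ruled out the third \cite{ZGRY26}. Less is known about the second. Lee, Claassen and Thomale designed short-range models whose curvature is nearly uniform \cite{LCT17}. Varjas, Abouelkomsan, Yang and Bergholtz showed that nonzero constant curvature is impossible with two orbitals, but can be achieved with three or more if the range is unrestricted \cite{VAYB22}. It is also known that a band with finitely many orbitals cannot have the second and third properties together \cite{MO21,VAYB22}.

These results do not decide whether a finite-range model with three or more orbitals can have a Chern band of constant curvature, since such a band need be neither flat nor ideal. To our knowledge this question has remained open. We answer it in the negative, and we determine how fast the curvature can approach a constant as the range grows.

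A \emph{model} with $N$ orbitals consists of positions $r_1,\dots,r_N\in\R^2$ and a smooth family of Hermitian $N\times N$ matrices
\[
h(k)=\sum_{n\in\Z^2}t_ne^{in\cdot k},\qquad k\in\T^2=\R^2/2\pi\Z^2.
\]
It has \emph{range at most $R$} if $t_n=0$ whenever $\max(|n_1|,|n_2|)>R$. Let $E_1\le\dots\le E_N$ be the eigenvalues of $h$. A \emph{band} over $\Omega\subset\R^2$ is given by a nonempty set of indices $I$ such that $E_a\ne E_b$ on $\Omega$ for all $a\in I$ and $b\notin I$. Its \emph{gap} is the infimum of these differences $|E_a-E_b|$, and its spectral projector is denoted by $P$. The rank $|I|$ is arbitrary.

Put $X_j=\mathrm{diag}(r_{1,j},\dots,r_{N,j})$ and $\nabla_jP=\partial_jP-i[X_j,P]$. The \emph{Berry curvature}, and the \emph{trace defect} for a parameter $\tau\in\C\setminus\R$, are
\[
F=i\tr\bigl(P[\nabla_1P,\nabla_2P]\bigr),\qquad
\delta_\tau=\bigl\|(1-P)(\nabla_1P+\tau\nabla_2P)\bigr\|_{\mathrm{HS}}^2.
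\]
The band is ideal if $\delta_\tau\equiv0$ for some $\tau$. For example, $\delta_{-i}=\tr g-F$, where $g$ is the quantum metric. A band over the whole torus has Chern number $\Ch=\frac1{2\pi}\int_{\T^2}F\,dk$, so the mean of $F$ is $\Ch/2\pi$.

\begin{thm}\label{thm:main}
For every $N$ there is $a_N>0$ with the following property. Consider a model with $N$ orbitals which has finite range, or more generally satisfies $\|t_n\|=O(e^{-a|n|^2})$ for some $a>a_N$. Consider a band over a nonempty open set $\Omega$.
\begin{enumerate}[\rm(i)]
\item If $F$ is constant on $\Omega$, then this constant is zero.
\item If the band is ideal on $\Omega$, then $F=0$ on $\Omega$.
\end{enumerate}
\end{thm}

The proof of (i) shows more generally that $F$ cannot agree on $\Omega$ with a trigonometric polynomial of nonzero mean. Part (ii) extends the non-existence theorem of \cite{ZGRY26} beyond finite range. Since the hypotheses are local, the band may touch other bands outside $\Omega$.

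Both parts come from a quantitative estimate. To state its global form, call a model \emph{normalized} if $\|h(k)\|\le1$ for all $k$ and $|r_\alpha|\le1$ for all $\alpha$.

\begin{thm}\label{thm:rate}
Given $N$, $\gamma>0$ and $\tau\in\C\setminus\R$, there is a constant $K$ with the following property. In a normalized model with $N$ orbitals and range at most $R\geq1$, every band over $\T^2$ with gap at least $\gamma$ and $\Ch\ne0$ satisfies
\[
\int_{\T^2}\Bigl(F-\frac{\Ch}{2\pi}\Bigr)^2dk\ \ge\ e^{-KR^2},
\qquad
\int_{\T^2}\delta_\tau\,dk\ \ge\ e^{-KR^2}.
\]
\end{thm}

At finite range the obstruction is simple. The projector is algebraic over $\C(e^{ik_1},e^{ik_2})$, so the curvature form has an algebraic primitive. If the curvature is constant, a field trace makes this primitive rational. A nonzero multiple of $dk_1\wedge dk_2$ has no rational primitive, since it can be integrated over a complex translate of $\T^2$ which avoids the poles.

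In Section \ref{sec:field}, we find such a translate at distance $O(R)$, and use it to study a differential field in which errors smaller than every $e^{-CR^2}$ become zero. In Section \ref{sec:bands}, we carry out the algebraic argument in this field and prove Theorems \ref{thm:main} and \ref{thm:rate}.

In Section \ref{sec:gaussian}, we show that the Gaussian scale in both theorems is the correct one. The main tool is a representation of positive functions as sums of squares which preserves Gaussian decay of the Fourier coefficients.

\begin{thm}\label{thm:sharp}
There is an integer $N_0$ with the following property. For every integer $c\neq0$, there is a model with $N_0$ orbitals and $\|t_n\|=O(e^{-a|n|^2})$ for some $a>0$, whose lowest eigenvalue is simple and identically zero, and whose lowest band has $F\equiv c/2\pi$. Moreover, in neither inequality of Theorem \ref{thm:rate} can $R^2$ be replaced by a function which is $o(R^2)$.
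\end{thm}

The constants $a_N$, $K$ and $N_0$ are not computed. Remarks \ref{rem:extensions} and \ref{rem:scope} describe some extensions and what remains open.

\section{Zero-free tori and a differential field}\label{sec:field}

A trigonometric polynomial $f=\sum f_ne^{in\cdot k}$ has \emph{degree at most $D$} if its frequencies lie in $[-D,D]^2$. We regard it as an entire function of $k=x+iy\in\C^2$, and write $\|f\|=\max_n|f_n|$. For $f\ne0$, its \emph{Ronkin function} is
\[
\cN_f(y)=\frac1{4\pi^2}\int_{\T^2}\log|f(x+iy)|\,dx.
\]
Its \emph{amoeba} is the set of $y\in\R^2$ such that $f$ has a zero on $\T^2+iy$. We use three known facts about a nonzero $f$ of degree at most $D$.

\begin{enumerate}[(A)]
\item Mahler's inequalities \cite{Mah62} give $2^{-4D}\|f\|\le e^{\cN_f(0)}\le(2D+1)^2\|f\|$.
\item The components of the complement of the amoeba are open and convex. The function $\cN_f$ is convex on $\R^2$ and affine on each component. Its gradient on a component lies in $\Z^2\cap[-D,D]^2$, and different components have different gradients \cite{FPT00,PR04}.
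\item The area of the amoeba is at most $\pi^2$ times that of the Newton polygon \cite{PR04}, hence at most $4\pi^2D^2$.
\end{enumerate}

\begin{lem}\label{lem:torus}
There is an absolute constant $C$ with the following property. If $f\ne0$ has degree at most $D\ge1$, then there is $y\in[-8D,8D]^2$ such that
\[
|f(x+iy)|\ge e^{-CD^2}\|f\|\qquad\text{for all }x\in\R^2.
\]
\end{lem}

\begin{proof}
We first show that a horizontal line meets at most $2D+1$ components of the complement of the amoeba. Suppose that it meets components $V$ and $V'$, on which $\cN_f$ equals affine functions $l$ and $l'$ with the same horizontal slope. By convexity, $l-l'\ge0$ on $V$ and $l-l'\le0$ on $V'$. Since $l-l'$ is constant on the line, it vanishes there. It therefore has an interior minimum on $V$, so $l=l'$, and $V=V'$ by (B). There are only $2D+1$ possible slopes, which proves the claim. The same holds for vertical lines.

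Call $y$ \emph{good} if $y$, $y\pm(1,0)$ and $y\pm(0,1)$ all lie in one component. A line meets each component in an interval. Hence, on each horizontal line, the points outside the amoeba which fail the horizontal condition have measure at most $2(2D+1)\le6D$, and likewise vertically. By (C), the points of $[-8D,8D]^2$ which are not good have area at most
\[
4\pi^2D^2+2\cdot6D\cdot16D<256D^2.
\]
So this square contains a good point $y$. By convexity, $f$ has no zero on the tube $\{x+iy':|y'-y|\le1/2\}$.

On this tube, $|n\cdot y'|\le2D(8D+1)$ for every frequency $n$ of $f$. The triangle inequality, and (A) applied to $f(\cdot+iy')$, give an absolute constant $C_1$ such that
\[
\log|f(x+iy')|\le\log\|f\|+C_1D^2,\qquad
\cN_f(y')\ge\log\|f\|-C_1D^2.
\]
Thus $u=\log\|f\|+C_1D^2-\log|f|$ is nonnegative and pluriharmonic on the tube, and its mean over each torus $\T^2+iy'$ is at most $2C_1D^2$. The mean value property on the ball of radius $1/2$ about $x+iy$ now gives $u(x+iy)=O(D^2)$.
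\end{proof}

We shall also need to control a polynomial by its values on a small real square. All squares below are closed and have sides parallel to the axes.

\begin{lem}\label{lem:interpolation}
If $f$ has degree at most $D\ge1$ and $S\subset\R^2$ is a square of side $\ell\le1$, then
\[
\|f\|\le(2D+1)^2(8D/\ell)^{4D}\sup_S|f|.
\]
\end{lem}

\begin{proof}
Take $2D+1$ equally spaced nodes on each side of $S$. Their images under $x\mapsto e^{ix}$ are at mutual distance at least $\ell/4D$. The associated Lagrange polynomials of degree $2D$ therefore have coefficients bounded by $(8D/\ell)^{2D}$. Interpolate the polynomial $e^{iD(k_1+k_2)}f$ in both variables.
\end{proof}

For the rest of this section, fix sequences of integers $R_\nu\ge1$, real numbers $L_\nu\ge R_\nu^2$, and squares $S_\nu$ of side $\ell_\nu\in[e^{-L_\nu/R_\nu},1]$. Fix also a nonprincipal ultrafilter on the set of indices. The words ``almost all $\nu$'' refer to this ultrafilter.

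A sequence of numbers $x_\nu$ is \emph{moderate} if, for some $C$, one has $|x_\nu|\le e^{CL_\nu}$ for almost all $\nu$. It is \emph{negligible} if, for every $C$, one has $|x_\nu|\le e^{-CL_\nu}$ for almost all $\nu$. A sequence which is not negligible has a moderate reciprocal. Passing to moderate objects modulo negligible ones is a device of Robinson \cite{Rob73} and Colombeau \cite{Col84}. We use it to define two rings.

Let $\cA$ be the ring of sequences of trigonometric polynomials $f_\nu$ of degree $O(R_\nu)$ with $\|f_\nu\|$ moderate, modulo those with $\|f_\nu\|$ negligible. Let $\cB$ be the ring of sequences $b_\nu\in C^\infty(S_\nu)$ such that $\sup|\partial^\alpha b_\nu|$ is moderate for each multi-index $\alpha$, modulo those with $\sup|b_\nu|$ negligible.

\begin{lem}\label{lem:rings}
The derivations $\partial_1,\partial_2$ act on $\cA$ and $\cB$. The ring $\cA$ is an integral domain, and restriction to the squares embeds it in $\cB$.
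\end{lem}

\begin{proof}
The derivations clearly act on $\cA$. For $b\in C^\infty(S_\nu)$ and $0<s\le\ell_\nu/2$, Taylor's formula gives
\[
\sup|\partial_jb|\le2s^{-1}\sup|b|+s\sup|\partial_j^2b|.
\]
Taking $s=e^{-CL_\nu}$ with $C\ge2$ arbitrarily large shows that the ideal defining $\cB$ is stable under $\partial_j$.

Since $\cN_{fg}=\cN_f+\cN_g$, fact (A) gives $\|f_\nu g_\nu\|\ge e^{-O(R_\nu)}\|f_\nu\|\|g_\nu\|$. Hence $\cA$ is a domain. For $D=O(R_\nu)$ and $\ell=\ell_\nu$, the factor in Lemma \ref{lem:interpolation} is $e^{O(L_\nu)}$, which proves injectivity.
\end{proof}

Let $\cK$ be the fraction field of $\cA$. Moderate sequences of numbers are constants of this differential field. The next proposition contains all that we need to know about it.

\begin{prop}\label{prop:field}
The field $\cK$ has the following properties.
\begin{enumerate}[\rm(i)]
\item If $\varphi\in\cA$ equals $\partial_1a_2-\partial_2a_1$ for some $a_1,a_2\in\cK$, then the mean of $\varphi_\nu$ over $\T^2$ is negligible.
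\item Let $\tau$ be a moderate sequence whose imaginary part is not negligible, and let $\kappa_1,\kappa_2$ be moderate real sequences. If $a\in\cK$ satisfies $(\partial_1+\tau\partial_2)a=i(\kappa_1+\tau\kappa_2)a$, then $\partial_ja=i\kappa_ja$ for $j=1,2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0\ne g\in\cA$ be a common denominator of the elements of $\cK$ in question. Lemma \ref{lem:torus} gives tori $T_\nu=\T^2+iy_\nu$, with $|y_\nu|=O(R_\nu)$, on which $\sup|1/g_\nu|$ is moderate. For a polynomial $f$ of degree $O(R_\nu)$, both the supremum and the $L^2$ norm on $T_\nu$ agree with $\|f\|$ up to a factor $e^{O(R_\nu^2)}$. Moderateness and negligibility of such polynomials can therefore be tested on $T_\nu$.

For (i), write $a_j=f_j/g$. After clearing the denominator $g^2$, the hypothesis shows that
\[
\varphi_\nu-\partial_1(f_{2,\nu}/g_\nu)+\partial_2(f_{1,\nu}/g_\nu)
\]
has negligible supremum on $T_\nu$. The two derivatives have mean zero on $T_\nu$. The mean of $\varphi_\nu$ on $T_\nu$ is its constant coefficient, which is also its mean on $\T^2$.

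For (ii), write $a=f/g$ and put $e_j=g\partial_jf-f\partial_jg-i\kappa_jfg$, omitting the index $\nu$. On $T_\nu$ we have $(\partial_j-i\kappa_j)(f/g)=e_j/g^2$, and $e_1+\tau e_2$ is negligible by hypothesis. For $\xi\in\R^2$,
\[
|\xi_j|\le\Bigl(1+\frac{1+|\tau|}{|\im\tau|}\Bigr)|\xi_1+\tau\xi_2|.
\]
Apply this with $\xi=n-\kappa$ to the Fourier series of $f/g$ on $T_\nu$. By Parseval's identity, the $L^2$ norm of $e_j/g^2$ is at most a moderate multiple of that of $(e_1+\tau e_2)/g^2$. Hence $e_j$ is negligible.
\end{proof}

\section{Berry curvature and the trace condition}\label{sec:bands}

We begin with the algebraic description of a band. Let $m=|I|$, and factor the characteristic polynomial as
\[
\chi(\lambda)=\det(\lambda-h)=p(\lambda)q(\lambda),\qquad p(\lambda)=\prod_{a\in I}(\lambda-E_a).
\]
Denote by $\Delta=\prod_{a\in I,\,b\notin I}(E_a-E_b)$ the resultant of $p$ and $q$.

\begin{lem}\label{lem:algebraic}
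The coefficients of $p$ and $q$ are smooth. Their first derivatives, and the entries of $P$, are polynomials in $\Delta^{-1}$, the coefficients of $p$ and $q$, and the entries of $h,\partial_1h,\partial_2h$. These polynomials depend only on $N$ and $m$.
\end{lem}

\begin{proof}
The Sylvester map $(u,v)\mapsto up+vq$, with $\deg u<N-m$ and $\deg v<m$, has determinant $\pm\Delta$. It is the differential of the multiplication of monic polynomials. Since $p$ and $q$ are continuous, the inverse function theorem shows that they are smooth. Now solve
\[
p\,\partial_jq+q\,\partial_jp=\partial_j\chi,\qquad up+vq=1
\]
by Cramer's rule, and note that $P=v(h)q(h)$.
\end{proof}

The following local estimate implies both Theorem \ref{thm:main} and Theorem \ref{thm:rate}.

\begin{prop}\label{prop:local}
For every $N$ there is $K_N>0$ with the following property. Let $R\ge1$ be an integer and let $L\ge R^2$. Consider a model with $N$ orbitals and range at most $R$, such that $\|t_n\|\le e^L$ and $|r_\alpha|\le e^L$. Let $S$ be a square whose side lies in $[e^{-L/R},1]$, and consider a band over $S$ with gap at least $e^{-L}$.
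\begin{enumerate}[\rm(i)]
\item If $\varphi$ is a trigonometric polynomial of degree at most $R$ whose mean has absolute value at least $e^{-L}$, then $\sup_S|F-\varphi|\ge e^{-K_NL}$.
\item If $|F|\ge e^{-L}$ on $S$, $|\tau|\le e^L$ and $|\im\tau|\ge e^{-L}$, then $\sup_S\delta_\tau\ge e^{-K_NL}$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that one of the two assertions fails. Then there is a sequence of data satisfying its hypotheses for which the relevant supremum is less than $e^{-\nu L_\nu}$. We may assume that the rank $m$ is independent of $\nu$. Form the rings $\cA\subset\cB$ and the field $\cK$ for this sequence. The entries of $h$ belong to $\cA$, and those of $X_j$ are real constants of $\cA$.

We first realize the band over a finite extension of $\cK$. The coefficients of $p$ and $q$, and the function $\Delta^{-1}$, have moderate suprema on $S_\nu$. By Lemma \ref{lem:algebraic} and induction, so do all their derivatives. They therefore generate an $\cA$-subalgebra $\cE_0\subset\cB$, which is stable under $\partial_1,\partial_2$ and contains the entries of $P$. In case (ii), the function $1/F$ also defines an element of $\cB$, and we adjoin it to $\cE_0$.

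The differential algebra $\cE_1=\cK\otimes_\cA\cE_0$ is nonzero, because $\cA$ embeds in $\cE_0$. The coefficients of the monic factors $p$ and $q$ of $\chi$ are integral over $\cA$. Hence $\cE_1$ is a localization of a finite-dimensional $\cK$-algebra, and is itself finite-dimensional. Derivations annihilate idempotents, so they act on each local factor of $\cE_1$. They also preserve its maximal ideal: if $x^s=0\ne x^{s-1}$, then $sx^{s-1}\partial_jx=0$, so $\partial_jx$ is not a unit.

Let $\cE$ be the residue field of one local factor. It is a finite differential extension of $\cK$. We keep the letters $P$ and $F$ for their images over $\cE$. In case (ii), $F$ is invertible in $\cE_0$, so $F\ne0$ in $\cE$.

Let $\nabla_j$ act on columns by $\partial_j-iX_j$ and on rows by $Z\mapsto\partial_jZ+iZX_j$. These operators commute and satisfy the Leibniz rule. Since $\cE$ is a field, we can write $P=YZ$, where $Y$ is an $N\times m$ matrix and $ZY=1$. Then
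\[
Z\nabla_jP=(\nabla_jZ)(1-P),\qquad(\nabla_jP)Y=(1-P)\nabla_jY,
\]
and hence
\[
\tr(P\,\nabla_1P\,\nabla_2P)=\tr(\nabla_1Z\,\nabla_2Y)+\tr\bigl((Z\nabla_1Y)(Z\nabla_2Y)\bigr).
\]
The last term is symmetric in the two indices. It follows that
\begin{equation}\label{eq:exact}
F=\partial_1A_2-\partial_2A_1,\qquad A_j=i\tr(Z\nabla_jY)\in\cE.
\end{equation}

In case (i), $\sup_{S_\nu}|\varphi_\nu|$ is moderate, so $\varphi\in\cA$ by Lemma \ref{lem:interpolation}. We have $F=\varphi$ in $\cB$, and hence in $\cE$. The field trace from $\cE$ to $\cK$ commutes with the derivations, because they extend uniquely to a Galois closure. Taking the trace of \eqref{eq:exact} and dividing by $[\cE:\cK]$ gives $\varphi=\partial_1a_2-\partial_2a_1$ with $a_j\in\cK$. By Proposition \ref{prop:field}(i), the mean of $\varphi_\nu$ is negligible, contrary to the hypothesis.

In case (ii), we have $(1-P)(\nabla_1P+\tau\nabla_2P)=0$ over $\cE$. Thus the image $V\subset\cE^N$ of $P$ is stable under $\nabla_1+\tau\nabla_2$. After reordering the orbitals, $V$ has a basis $v_1,\dots,v_m$ whose first $m$ coordinates form the identity matrix. The vector
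\[
(\nabla_1+\tau\nabla_2)v_\beta+i(r_{\beta,1}+\tau r_{\beta,2})v_\beta
\]
lies in $V$ and its first $m$ coordinates vanish, so it is zero. The $\alpha$th coordinate $w$ of $v_\beta$ therefore satisfies
\[
(\partial_1+\tau\partial_2)w=i(\kappa_1+\tau\kappa_2)w,\qquad\kappa=r_\alpha-r_\beta.
\]

Let $\mu(\lambda)=\lambda^d+b_1\lambda^{d-1}+\dots+b_d$ be the minimal polynomial of $w$ over $\cK$. Applying $\partial_1+\tau\partial_2-id(\kappa_1+\tau\kappa_2)$ to $\mu(w)=0$ gives a relation of degree less than $d$. Its coefficients must vanish, which means that
\[
(\partial_1+\tau\partial_2)b_s=is(\kappa_1+\tau\kappa_2)b_s,\qquad1\le s\le d.
\]
By Proposition \ref{prop:field}(ii), $\partial_jb_s=is\kappa_jb_s$. Applying $\partial_j-id\kappa_j$ to $\mu(w)=0$ now gives $\mu'(w)(\partial_jw-i\kappa_jw)=0$, so $\partial_jw=i\kappa_jw$.

We conclude that $\nabla_jv_\beta=-ir_{\beta,j}v_\beta$. Thus $V$ is stable under both $\nabla_j$, which means that $(1-P)\nabla_jP=0$. Since $P\nabla_jP=(\nabla_jP)(1-P)$, this gives $F=0$ in $\cE$, a contradiction.
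\end{proof}

We pass from Gaussian decay to finite range by truncation. Suppose that $\|t_n\|=O(e^{-a|n|^2})$, and let $h^R$ be obtained by discarding the frequencies outside $[-R,R]^2$. Then $h^R-h=O(e^{-aR^2})$ in the $C^1$ norm. By Weyl's inequality, the eigenvalues move by at most the same amount. A band of $h$ over a compact set therefore gives a band of $h^R$ for large $R$, with gap bounded below. Lemma \ref{lem:algebraic} shows that, uniformly on that set,
\begin{equation}\label{eq:truncation}
F^R-F=O(e^{-aR^2}),\qquad\delta_\tau^R-\delta_\tau=O(e^{-aR^2}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $a_N=K_N$. Suppose that $F$ agrees on $\Omega$ with a trigonometric polynomial $\varphi$ of nonzero mean, and fix a square $S\subset\Omega$ of side at most one. For large $R$, the model $h^R$ satisfies the hypotheses of Proposition \ref{prop:local}(i) with $L=R^2$. By \eqref{eq:truncation}, we get $e^{-K_NR^2}=O(e^{-aR^2})$, which contradicts $a>K_N$.

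If the band is ideal and $F$ is not identically zero on $\Omega$, choose $S$ so that $F$ has no zero on it. Proposition \ref{prop:local}(ii) then gives the same contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We may assume that $R$ is an integer. All constants in this proof depend only on $N$, $\gamma$ and $\tau$. Since $\|t_n\|\le1$, the derivatives of $h$ of any fixed order are bounded by a polynomial in $R$. By Lemma \ref{lem:algebraic}, both $F$ and $\delta_\tau$ are Lipschitz with constant $\Lambda=(2R)^C\geq1$.

As $\Ch\ne0$, there is a point where $|F|\ge1/2\pi$. Hence $|F|\ge1/10$ on a square of side $1/(100\Lambda)$. Both parts of Proposition \ref{prop:local} apply on this square, with $\varphi=\Ch/2\pi$ and $L=C'R^2$ for a sufficiently large $C'$. Each of the functions $|F-\Ch/2\pi|$ and $\delta_\tau$ is therefore at least $\varepsilon=e^{-K_NC'R^2}$ at some point. It is then at least $\varepsilon/2$ on a disc of radius $\varepsilon/(2\Lambda)$, and integration gives the result.
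\end{proof}

\begin{rem}\label{rem:extensions}
Theorem \ref{thm:main}(i) also holds for finite-range models on $\Z^d$ with $d>2$. Indeed, fixing all but two coordinates of $k$ gives a model on $\Z^2$, whose curvature is the corresponding component of the Berry curvature.

Hermiticity plays almost no role in Proposition \ref{prop:local}. The proof needs only a smooth monic factorization $\chi=pq$ with $|\Delta|\ge e^{-N^2L}$. At finite range, it therefore also applies to the spectral projectors of unitary quantum walks and of non-Hermitian models.
\end{rem}

\section{Hoppings of Gaussian decay}\label{sec:gaussian}

Let $\cG$ be the set of functions on $\T^2$ whose Fourier coefficients are $O(e^{-a|n|^2})$ for some $a>0$. By shifting contours, these are exactly the restrictions of periodic entire functions satisfying $|f(x+iy)|\le Ce^{C|y|^2}$ for some $C$. Thus $\cG$ is a ring, stable under differentiation and complex conjugation. For $a\ge0$, write
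\[
\|f\|_a=\sum_n|f_n|e^{a|n|^2}.
\]

Strictly positive trigonometric polynomials are known to be sums of squares \cite{Dri04}, and we need the same for $\cG$. The norm $\|\cdot\|_a$ is not submultiplicative when $a>0$, so the binomial series cannot be used to take square roots. We use instead a factorization of Wiener--Hopf type, with quadrants in place of half-lines.

\begin{lem}\label{lem:squares}
Every strictly positive function in $\cG$ is a finite sum of squares of real functions in $\cG$.
\end{lem}

\begin{proof}
We first treat $3+w$, where $w$ is real and $\|w\|_a\le1/8$ for some $a>0$. Let
\[
Q_1=\{n_1>0,\ n_2\ge0\},\qquad Q_2=\{n_1\le0,\ n_2>0\}.
\]
The four sets $\pm Q_1,\pm Q_2$ partition $\Z^2\setminus\{0\}$. Let $\Pi_j$ be the projection onto the frequencies in $Q_j$. For $n,n'\in Q_j$ we have $n\cdot n'\ge0$, so $|n-n'|^2\le|n|^2+|n'|^2$. Consequently,
\begin{equation}\label{eq:quadrant}
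\|f\overline g\|_a\le\|f\|_a\|g\|_a\qquad\text{if }f=\Pi_jf\text{ and }g=\Pi_jg.
\end{equation}

Consider the pairs $(f,g)$ with $f=\Pi_1f$, $g=\Pi_2g$ and $\|f\|_a+\|g\|_a\le1/4$, and the map
\[
(f,g)\longmapsto(\Pi_1u,\Pi_2u),\qquad u=w-|f|^2-|g|^2.
\]
By \eqref{eq:quadrant}, we have $\|u\|_a\le3/16$, and the map has Lipschitz constant at most $1/2$. It therefore has a fixed point. At this point the real function $u$ equals $u_0+2\re f+2\re g$, where $u_0$ is its mean. Hence
\[
3+w=|1+f|^2+|1+g|^2+(1+u_0).
\]
Since $|u_0|<1$, this is a sum of five real squares in $\cG$.

Now let $v\in\cG$ be strictly positive. Choose $a>0$ with $\|v\|_a<\infty$, and $\eta>0$ with $v>4\eta$. The smooth function $\sqrt{v-4\eta}$ has an absolutely convergent Fourier series. So there is a real trigonometric polynomial $s$ with $\|v-4\eta-s^2\|_0\le\eta$. Splitting off a sufficiently large symmetric partial sum of this difference gives
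\[
v=s^2+(\eta+w')+(3\eta+w''),
\]
where $w'$ is a real trigonometric polynomial with $\|w'\|_0\le\eta$, and $\|w''\|_a\le\eta/8$. The last summand is covered by the first step. The middle one is a nonnegative constant plus a finite nonnegative combination of functions
\[
1+\cos(n\cdot k+\vartheta)=\tfrac12\bigl|1+e^{i(n\cdot k+\vartheta)}\bigr|^2.
\]
It is therefore also a sum of squares.
\end{proof}

Our starting point is the familiar description of ideal bands by theta functions; compare \cite{KM10,CLTQD15,MO21}. Put
\[
\theta(k)=\sum_{m\in\Z}e^{-(k_1+2\pi m)^2/4\pi}\,e^{imk_2},\qquad
\psi_0(k)=\begin{pmatrix}\theta(k_1,k_2)\\ \theta(k_1+\pi,k_2)\end{pmatrix}.
\]
Up to the factor $e^{-k_1^2/4\pi}$, the function $\theta$ is Jacobi's series $\sum_me^{-\pi m^2}e^{im(k_2+ik_1)}$. Its real zeros are the points of $(\pi,\pi)+2\pi\Z^2$, so $\psi_0$ has no real zero. The vector $\psi=\psi_0$ satisfies
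\begin{equation}\label{eq:automorphy}
\psi(k_1+2\pi,k_2)=e^{-ik_2}\psi(k),\qquad\psi(k_1,k_2+2\pi)=\psi(k).
\end{equation}
These relations are preserved by the operators $D_1=\partial_1$ and $D_2=\partial_2+ik_1/2\pi$.

Let $\psi$ be any smooth nowhere vanishing vector satisfying \eqref{eq:automorphy}. The currents and the Hamiltonian
\[
J_j(\psi)=\im(\psi^*D_j\psi),\qquad h_\psi=|\psi|^2\,\mathrm{Id}-\psi\psi^*
\]
are periodic. The lowest eigenvalue of $h_\psi$ is zero and is simple, with eigenvector $\psi$. If all orbitals are at the origin, the Berry connection of this band is $-\im(\psi^*\partial_j\psi)/|\psi|^2$. Its curvature is therefore
\begin{equation}\label{eq:current}
F=\frac1{2\pi}-\partial_1\frac{J_2(\psi)}{|\psi|^2}+\partial_2\frac{J_1(\psi)}{|\psi|^2}.
\end{equation}
In particular $\Ch=1$, and the curvature is constant if both currents vanish. We cancel them by adding oscillating components, as in the construction of universal connections by Narasimhan and Ramanan \cite{NR61}. Lemma \ref{lem:squares} allows us to do so without losing Gaussian decay.

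\begin{prop}\label{prop:constant}
There is a nowhere vanishing vector $\psi$ satisfying \eqref{eq:automorphy} such that $J_1(\psi)=J_2(\psi)=0$ and all entries of $\psi\psi^*$ lie in $\cG$.
\end{prop}

\begin{proof}
For $x$ in a bounded set, the series gives $|\theta(x+iy)|\le Ce^{C|y|^2}$, and Cauchy's estimates give a bound of the same form for $D_j\theta$. Hence the entries of $\psi_0\psi_0^*$, the function $\rho=|\psi_0|^2$ and the currents $J_j=J_j(\psi_0)$ lie in $\cG$.

Choose a positive integer $M$ so large that the four functions
\[
\sigma_{j,\pm}=M\rho\mp2J_j,\qquad j=1,2,
\]
are strictly positive. By Lemma \ref{lem:squares}, we can write $\sigma_{j,\pm}=\sum_sf_{j,\pm,s}^2$ with finitely many real $f_{j,\pm,s}\in\cG$. Define
\[
\psi=\bigoplus_{j,\pm,s}f_{j,\pm,s}\,e^{\pm iMk_j}\,\psi_0.
\]
This vector satisfies \eqref{eq:automorphy}, and the entries of $\psi\psi^*$ lie in $\cG$. Since $\sum_{j,\pm}\sigma_{j,\pm}=4M\rho$, we have $|\psi|^2=4M\rho^2>0$.

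For real $f$, the $l$th current of $fe^{\pm iMk_j}\psi_0$ is $f^2(J_l\pm M\rho)$ if $l=j$, and $f^2J_l$ otherwise. Summing over the components gives
\[
J_l(\psi)=4M\rho J_l+M\rho(\sigma_{l,+}-\sigma_{l,-})=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\psi$ be given by Proposition \ref{prop:constant}, and let $N_0$ be its number of components. Place all orbitals at the origin and take $h(k)=h_\psi(ck_1,k_2)$. The entries of $h$ lie in $\cG$. Its lowest eigenvalue is simple and identically zero, and \eqref{eq:current} gives $F\equiv c/2\pi$.

Rescale $h$ so that $\|h\|\le1/2$. For large $R$, the truncations $h^R$ are normalized, their gaps are bounded below, and their lowest bands have Chern number $c$. By \eqref{eq:truncation}, the first integral in Theorem \ref{thm:rate} is $O(e^{-aR^2})$ for some $a>0$.

For the second integral, use $h_{\psi_0}$ with orbitals at $(0,0)$ and $(0,-1/2)$. Moving the orbitals changes $F\,dk_1\wedge dk_2$ by an exact form, so the lowest band still has $\Ch=1$. Termwise differentiation gives $(\partial_1-i\partial_2)\theta=-(k_1/2\pi)\theta$. With these positions, it follows that
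\[
(\nabla_1-i\nabla_2)\psi_0=-\frac{k_1}{2\pi}\psi_0.
\]
Thus $\delta_{-i}\equiv0$. Rescaling and truncating as before gives $\int\delta_{-i}^R\,dk=O(e^{-aR^2})$ for some $a>0$.
\end{proof}

\begin{rem}\label{rem:scope}
Adding decoupled orbitals extends Theorem \ref{thm:sharp} to every $N\ge N_0$. By \cite{VAYB22}, two orbitals never suffice, whereas three suffice if no decay rate is prescribed. We do not know whether three suffice with Gaussian decay. Also, Proposition \ref{prop:local} is proved by contradiction and gives no bound for $K_N$ in terms of $N$. Theorem \ref{thm:rate} therefore does not address families of models in which the number of orbitals grows with the range.
\end{rem}

\begin{thebibliography}{CLTQD15}

\bibitem[CMST14]{CMST14}
L.~Chen, T.~Mazaheri, A.~Seidel and X.~Tang,
The impossibility of exactly flat non-trivial Chern bands in strictly local periodic tight binding models.
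\emph{J. Phys. A} \textbf{47} (2014), 152001.

\bibitem[CLTQD15]{CLTQD15}
M.~Claassen, C.~H.~Lee, R.~Thomale, X.-L.~Qi and T.~P.~Devereaux,
Position-momentum duality and fractional quantum Hall effect in Chern insulators.
\emph{Phys. Rev. Lett.} \textbf{114} (2015), 236802.

\bibitem[Col84]{Col84}
J.-F.~Colombeau,
\emph{New generalized functions and multiplication of distributions}.
North-Holland Math. Stud., vol.~84, North-Holland, Amsterdam, 1984.

\bibitem[Dri04]{Dri04}
M.~A.~Dritschel,
On factorization of trigonometric polynomials.
\emph{Integral Equations Operator Theory} \textbf{49} (2004), 11--42.

\bibitem[FPT00]{FPT00}
M.~Forsberg, M.~Passare and A.~Tsikh,
Laurent determinants and arrangements of hyperplane amoebas.
\emph{Adv. Math.} \textbf{151} (2000), 45--70.

\bibitem[Hal88]{Hal88}
F.~D.~M.~Haldane,
Model for a quantum Hall effect without Landau levels: condensed-matter realization of the ``parity anomaly''.
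\emph{Phys. Rev. Lett.} \textbf{61} (1988), 2015--2018.

\bibitem[KM10]{KM10}
E.~Kapit and E.~Mueller,
Exact parent Hamiltonian for the quantum Hall states in a lattice.
\emph{Phys. Rev. Lett.} \textbf{105} (2010), 215303.

\bibitem[LCT17]{LCT17}
C.~H.~Lee, M.~Claassen and R.~Thomale,
Band structure engineering of ideal fractional Chern insulators.
\emph{Phys. Rev. B} \textbf{96} (2017), 165150.

\bibitem[Mah62]{Mah62}
K.~Mahler,
On some inequalities for polynomials in several variables.
\emph{J. London Math. Soc.} \textbf{37} (1962), 341--344.

\bibitem[MO21]{MO21}
B.~Mera and T.~Ozawa,
Engineering geometrically flat Chern bands with Fubini--Study K\"ahler structure.
\emph{Phys. Rev. B} \textbf{104} (2021), 115160.

\bibitem[NR61]{NR61}
M.~S.~Narasimhan and S.~Ramanan,
Existence of universal connections.
\emph{Amer. J. Math.} \textbf{83} (1961), 563--572.

\bibitem[PRS12]{PRS12}
S.~A.~Parameswaran, R.~Roy and S.~L.~Sondhi,
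Fractional Chern insulators and the $W_\infty$ algebra.
\emph{Phys. Rev. B} \textbf{85} (2012), 241308(R).

\bibitem[PR04]{PR04}
M.~Passare and H.~Rullg\aa rd,
Amoebas, Monge--Amp\`ere measures, and triangulations of the Newton polytope.
\emph{Duke Math. J.} \textbf{121} (2004), 481--507.

\bibitem[Rob73]{Rob73}
A.~Robinson,
Function theory on some nonarchimedean fields.
\emph{Amer. Math. Monthly} \textbf{80} (1973), no.~6, part~II, 87--109.

\bibitem[Roy14]{Roy14}
R.~Roy,
Band geometry of fractional topological insulators.
\emph{Phys. Rev. B} \textbf{90} (2014), 165139.

\bibitem[TKNN82]{TKNN82}
D.~J.~Thouless, M.~Kohmoto, M.~P.~Nightingale and M.~den Nijs,
Quantized Hall conductance in a two-dimensional periodic potential.
\emph{Phys. Rev. Lett.} \textbf{49} (1982), 405--408.

\bibitem[VAYB22]{VAYB22}
D.~Varjas, A.~Abouelkomsan, K.~Yang and E.~J.~Bergholtz,
Topological lattice models with constant Berry curvature.
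\emph{SciPost Phys.} \textbf{12} (2022), 118.

\bibitem[ZGRY26]{ZGRY26}
L.~Zhao, Y.~Ge, S.~Ryu and J.~Yu,
Ideal bands in tight-binding models.
\href{https://arxiv.org/abs/2607.20624}{arXiv:2607.20624}.

\end{thebibliography}

\end{document}
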